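\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\af}{\mathrm{af}}
\newcommand{\al}{\alpha}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\defn}[1]{\textbf{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\la}{\lambda}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\md}{\mathrm{mid}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\ta}{\tilde{a}}
\newcommand{\tF}{\tilde{F}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem*{statement}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}

\title[Residue formulas for affine Schubert classes]{Residue formulas for the equivariant homology and $K$-homology of classical affine Grassmannians}
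\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We write every Schubert class in the equivariant homology and $K$-homology of the affine Grassmannian of a classical group as one iterated residue of an explicit product. This gives Catalan formulas for $k$-double Schur functions and their $K$-theoretic analogues, a Giambelli formula in type $C$, and a counterexample to the conjectured Graham positivity of equivariant branching coefficients.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
Let $\Gr$ be the affine Grassmannian of a classical group $G$, with the action of a maximal torus $T$. Its Schubert varieties $X_w$ provide a basis $[X_w]_T$ of the equivariant homology $H_T(\Gr)$. They provide two bases of the equivariant $K$-homology $K_T(\Gr)$: the structure sheaves $\cO_w$ and the ideal sheaves $\cI_w$ of the boundaries.

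For $G=SL_n$, Lam and Shimozono \cite{LS} identified $H_T(\Gr)$ and its dual with Hopf algebras of symmetric functions, in which the Schubert classes become the $k$-double Schur functions and the affine double Schur functions. The homology half of their theorem has since been extended to $K$-homology by Ikeda, Shimozono and Yamaguchi \cite{ISY}, to the symplectic groups by Ikeda, Iwao and Shimozono \cite{IIS}, and to the orthogonal groups by Brahma, Ikeda and Shimozono \cite{BIS}. In these works the representative of a general $X_w$ is defined indirectly, either by duality or by applying $\ell(w)$ Demazure operators to $1$. The purpose of this article is to give it in closed form, in all of these settings at once.

We put $\beta=0$ for homology and $\beta=1$ for $K$-homology. For a linear form $\gamma$ we set $[\gamma]=\gamma$ if $\beta=0$, and $[\gamma]=1-e^{-\gamma}$ if $\beta=1$. Let $a_1,\dots,a_n$ be the standard characters of $T$, and let
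\begin{equation}\label{E:Omega}
\Omega(z)=\prod_{j\ge1}\frac1{1-[z]y_j}\quad\text{in type $A$},\qquad
\Omega(z)=\prod_{j\ge1}\frac{1-[-z]y_j}{1-[z]y_j}\quad\text{in types $B,C,D$}.
\end{equation}
The symbol $\oint$ means: multiply by $\prod_i d[z_i]/(1-\beta[z_i])$, and sum the residues at the zeros of the denominator of the integrand, first in $z_1$, then in $z_2$, and so on. We prove the following.

\begin{statement}\
\begin{enumerate}
\item Let $G=SL_n$ and $k=n-1$, and let $\la=(\la_1,\dots,\la_l)$ be a partition with $\la_1\le k$. The symmetric function representing $[X_\la]_T$ or $\cO_\la$ is
\begin{equation}\label{E:introA}
\oint\ \prod_{\substack{i<j\le l\\ j-i\le k-\la_i}}[z_i-z_j]\ \prod_{i=1}^l\frac{\Omega(z_i)/\Omega(a_{1-i})}{\prod_{m=1}^{d_i}[z_i-a_{m-l}]},\qquad d_i=\min(\la_i+l-i+1,\,n),
\end{equation}
where the subscripts of $a$ are taken modulo $n$. Multiplying the integrand by one explicit monomial gives $\cI_\la$.
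\item Let $G=Sp_{2n}$, and let $\la=(\la_1,\dots,\la_l)$ be a partition with parts in $[1,2n]$, no part of size at most $n$ being repeated. The symmetric function representing $[X_\la]_T$ or $\cO_\la$ is
\begin{equation}\label{E:introC}
\oint\ \frac{\prod_{(i,j)\in E}[z_i-z_j]}{\prod_{(i,j)\in F}[z_i+z_j]}\ \prod_{i=1}^l\frac{\Omega(z_i)}{[2z_i]\prod_{m=1}^{d_i}[z_i-c_m]}.
\end{equation}
Here $(c_1,\dots,c_{2n})=(a_1,\dots,a_n,-a_n,\dots,-a_1)$,
\[
E=\{i<j\mid \la_i+j-i\le 2n\},\qquad F=\{i<j\mid \la_i+\la_j+j-i\le 2n+1\},
\]
and $d_i=\la_i+\#\{j\mid (i,j)\in E\setminus F\}$.
\item Formulas of the same kind give every $[X_w]_T$ and $\cO_w$ for $\mathrm{Spin}_{2n+1}$ and $\mathrm{Spin}_{2n}$ (Theorem \ref{T:main}).
\end{enumerate}
\end{statement}

For $\beta=0$, part (1) is a closed formula for the $k$-double Schur functions. At $a=0$ it becomes the Catalan formula of Blasiak, Morse, Pun and Summers \cite{BMPS} for ungraded $k$-Schur functions. For $\beta=1$ and $a=0$ it becomes the Katalan formulas of Ikeda, Iwao and Naito \cite{IIN} for $\cO_\la$ and of Blasiak, Morse and Seelinger \cite{BMS} for $\cI_\la$. The problem of finding an equivariant version of these last two was posed in \cite[\S1]{ISY}. Our proof uses none of the nonequivariant results.

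Part (2) expresses every Schubert class as an explicit polynomial in the special classes (Corollary \ref{C:Giambelli}). This solves the Giambelli problem of \cite[\S1.4]{IIS}, in $K$-homology as well as in homology. Outside type $A$, explicit expressions were available for small $w$ \cite{IIS,BIS}. We know of no earlier closed formula for general $w$, even nonequivariantly; see \cite{FG} for a conjectural tableau description in type $C$, due to Morse and Seelinger.

Part (1) also computes the equivariant branching coefficients of \cite[\S7.4]{LS}, and it shows that the conjecture made there on their Graham positivity is false (Corollary \ref{C:counter}). So that both halves of the theorem of \cite{LS} are explicit, we add a formula for the dual basis in type $A$ (Proposition \ref{P:dual}). We do not treat the ideal sheaves or the dual basis in the other types.

The proof is an induction on the rows of $\la$, using the reduced words of Billey and Mitchell \cite{BM}. The first letter of a row creates a new integration variable. Each further letter advances one or two of the indices $d_i$, and the integrand remains a product throughout. Residue formulas for push-forwards from finite flag varieties are well established; see \cite{Z,DP}. The condition defining $F$ resembles the one in the theta polynomials of Buch, Kresch and Tamvakis \cite{BKT}, and the step that advances two indices is modelled on the divided difference calculations of \cite{IM,TW}. Blasiak, Morse and Pun \cite{BMP} construct Catalan functions from Demazure operators and a rotation, which act there on the variables of the symmetric function and here on the equivariant parameters.

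\section{Affine Grassmannians of classical groups}

\subsection{Root data}
Let $G$ be $SL_n$ ($n\ge2$), $\mathrm{Spin}_{2n+1}$ ($n\ge3$), $Sp_{2n}$ ($n\ge2$) or $\mathrm{Spin}_{2n}$ ($n\ge4$). We call these types $A,B,C,D$. We take for $T$ the diagonal torus of $GL_n$, $SO_{2n+1}$, $Sp_{2n}$ or $SO_{2n}$, and let $\eps_1,\dots,\eps_n\in\Z^n$ be the basis dual to $a_1,\dots,a_n$. The simple roots are $\al_i=a_i-a_{i+1}$ for $1\le i<n$, together with $\al_n=a_n$, $2a_n$, $a_{n-1}+a_n$ in types $B,C,D$. Put $\al_0=-\theta$ and $s_0=t_{\theta^\vee}s_\theta$, where $\theta$ is the highest root. Let $W_\af^0$ be the set of minimal representatives for $W_\af/W$, where $W_\af=Q^\vee\rtimes W$.

In type $A$ we set $N=n$, $c_m=a_m$ and $W'=S_n$, and we read the subscripts of $a,\eps,s$ modulo $n$. In the other types we set $N=2n$, $c_m=a_m$, $c_{2n+1-m}=-a_m$ and $\eps_{2n+1-m}=-\eps_m$ for $m\le n$, and $W'$ is the group of all signed permutations. Define $\tau\in\Z^n\rtimes W'$ by
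\[
\tau=t_{\eps_1}\omega\quad\text{in type $A$},\qquad \tau=t_{\eps_1}\iota\quad\text{otherwise},
\]
where $\omega(a_m)=a_{m+1}$, and $\iota$ changes the sign of $a_1$ only. In type $A$, conjugation by $\tau$ sends $s_i$ to $s_{i+1}$. In type $C$ we have $\tau=s_0$. In types $B$ and $D$, $\tau$ is an involution of length zero, and conjugation by it exchanges $s_0$ and $s_1$ and fixes the other $s_i$.

\subsection{Schubert classes}
For a commutative ring $B$, let $B\langle z\rangle$ be $B[z]$ if $\beta=0$ and $B[e^{\pm z}]$ if $\beta=1$. Put $S=\Q\langle a_1,\dots,a_n\rangle$, with fraction field $\F$, and let $\LL=\bigoplus_{\nu\in\Z^n}\F\, t_\nu$ be the group algebra of $\Z^n$ over $\F$. The group $\Z^n\rtimes W'$ acts on $\LL$: translations act by multiplication, and $W'$ acts on both $\F$ and $\Z^n$. Define operators
\[
D_if=\frac{f}{[\al_i]}+\frac{s_if}{[-\al_i]},\qquad T_if=(D_i-\beta)f=\frac{s_if-f}{[-\al_i]}.
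\]
Each family satisfies the braid relations, so $D_w$ and $T_w$ are defined for $w\in W_\af$. Conjugation by $\tau$ permutes them as it permutes the $s_i$ in types $A,B,D$. Our only geometric input is the following theorem, which goes back to \cite{KK,P,LSSK}. For this formulation, and for the sign conventions, see \cite[\S1.1]{ISY}, \cite{IIS} and \cite[\S2.2]{BIS}.

\begin{thm}\label{T:input}
Localization embeds $H_T(\Gr)$ (for $\beta=0$) and $K_T(\Gr)$ (for $\beta=1$) as an $S$-subalgebra of $\LL$, the fixed point indexed by $\nu\in Q^\vee$ having class $t_\nu$. For $w\in W_\af^0$, the element $\Xi_w:=D_w(1)$ is $[X_w]_T$ or $\cO_w$ respectively. For $\beta=1$ one has $T_w(1)=\cI_w$.
\end{thm}

\subsection{Symmetric functions}\label{SS:models}
A \defn{model} is a commutative $\F$-algebra $\cA$ with an action of $W'$ extending that on $\F$, together with a $W'$-invariant element $H(z)\in\cA\langle z\rangle$, such that:
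\begin{itemize}
\item $H(a_1)$ is invertible, with inverse $H(-a_1)$ in types $B,C,D$;
\item in type $C$, $H(z)\equiv1$ modulo $[2z]$.
\end{itemize}
Here $W'$ fixes $z$. Letting $t_{\eps_m}$ act as multiplication by $H(c_m)$ gives an action of $\Z^n\rtimes W'$ on $\cA$. The $\F$-algebra map $\varphi:\LL\to\cA$ with $t_{\eps_m}\mapsto H(c_m)$ is equivariant, so $\varphi(\Xi_w)=D_w(1)$, computed in $\cA$. We use two models.

In the \defn{interpolation model}, $\cA=\LL$ and $H$ is determined by $H(c_m)=t_{\eps_m}$ for $1\le m\le N$, and by the requirement that $H$ (in type $C$, $(H-1)/[2z]$) be a polynomial in $[z]$ of degree less than $N$. It is invariant because it is unique. In this model $\varphi$ is the identity.

In the \defn{symmetric function model}, $\cA$ is the ring of symmetric series in $y$ over $\F$, and $H=\Omega$ is given by \eqref{E:Omega}. Strictly, we work modulo terms of large degree in $y$ and pass to the limit. The $\varphi(t_\nu)$ are distinct grouplike elements, so $\varphi$ is injective and respects coproducts. The functions $\varphi(D_w1)$ and $\varphi(T_w1)$ are by definition the Schubert representatives of \cite{ISY,IIS,BIS}.

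Let us compare this with \cite{LS}, in type $A$ with $\beta=0$. The parameter called $a_i$ there is $\ta_i:=a_{1-i}$ here. The simple roots there are the $-\al_i$, and the operators $A_i$ are our $D_i$. Pairing a double symmetric function with $\varphi(t_\nu)=\prod_m\Omega(a_m)^{\nu_m}$ amounts to the substitution $p_j[x-\ta_{>0}]\mapsto\sum_m\nu_ma_m^j$. This is the localization map at $t_\nu$ of \cite[\S4.5]{LS}. By the main theorem of \cite{LS}, the $\varphi(\Xi_w)$ are therefore dual to the affine double Schur functions $\tF_\la(x\|\ta)$. Hence they are the $k$-double Schur functions $s_\la^{(k)}(y\|\ta)$.

\subsection{Affine Grassmannian elements}
For $1\le r\le N$ define $v_r\in W$ by the reduced word
\[
v_r=\begin{cases}
s_{r-1}\dotsm s_1&\text{if $r\le n$,}\\
(s_{2n+1-r}\dotsm s_{n-1})\,s_ns_{n-1}\dotsm s_1&\text{if $r>n$, in types $B,C$,}\\
s_ns_{n-2}\dotsm s_1&\text{if $r=n+1$, in type $D$,}\\
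(s_{2n+1-r}\dotsm s_{n-2})\,s_ns_{n-1}\dotsm s_1&\text{if $r\ge n+2$, in type $D$,}
\end{cases}
\]
where the bracketed products are increasing and may be empty. Say that $r$ \defn{may follow} $r'$ if $r<r'$, or if
\[
r=r'\ \ \text{(type $A$)},\qquad r=r'>n\ \ \text{(types $B,C$)},\qquad r=r'>n+1\ \text{ or }\ (r',r)=(n,n+1)\ \ \text{(type $D$)}.
\]
A sequence $\rr=(r_1,\dots,r_l)$ in $[1,N]$ is \defn{admissible} if each $r_{i+1}$ may follow $r_i$. Put $x_\rr=(v_{r_l}\tau)\dotsm(v_{r_1}\tau)$. Let $w_\rr=\tau^{-l}x_\rr$ in type $A$, and $w_\rr=x_\rr$ otherwise. The \defn{row operators} are $R_r=D_{v_r}\tau$ in types $A,B,D$, and $R_r=D_{v_r}D_0$ in type $C$.

The next lemma is a form of the canonical factorization of \cite{BM}. We prove it in order to fix the indexing.

\begin{lem}\label{L:words}
In type $A$, $w_\rr$ is the element of $W_\af^0$ attached in \cite[\S2.2]{LS} to the partition $\la_i=r_i-1$, and $D_{w_\rr}=\tau^{-l}R_{r_l}\dotsm R_{r_1}$; likewise with $T$ in place of $D$. In the other types, $\rr\mapsto w_\rr$ is a bijection from the admissible sequences (with $l$ even in types $B,D$) onto $W_\af^0$, and $D_{w_\rr}=R_{r_l}\dotsm R_{r_1}$.
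\end{lem}
\begin{proof}
In type $A$, $w_\rr$ is the product, for $i=l,\dots,1$, of the elements $\tau^{-i}v_{r_i}\tau^i=s_{\la_i-i}\dotsm s_{1-i}$. This is the standard reduced word for $\la$.

In the other types, let $\langle W,\tau\rangle$ act on $\Z^n$ by affine maps, so that $\tau(\nu)=(1-\nu_1,\nu_2,\dots,\nu_n)$. The stabilizer of $0$ is $W$. Let $L(\nu)$ be the least length of an element sending $0$ to $\nu$. For $i\ne0$, the reflection $s_i$ increases $L$ by one when $\langle\nu,\al_i\rangle>0$. The element $\tau$ preserves $L$ in types $B,D$, and in type $C$ it increases $L$ by one when $\nu_1\le0$. Put $\nu_{2n+1-m}=-\nu_m$, and let $\rho(\nu)$ be the least $m\in[1,2n]$ with $\nu_m>0$, with $\rho(0)=\infty$.

Let $\mu\in\Z^n$, $K=1-\mu_1$ and $p=\min(r,2n+1-r)$. Then
\[
v_r\tau\mu=(\mu_2,\dots,\mu_p,\pm K,\mu_{p+1},\dots,\mu_n),
\]
with the minus sign when $r>n$; in type $D$ with $r>n$, the entry $\mu_n$ also changes sign. So $\rho(v_r\tau\mu)=r$ holds if and only if
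\begin{align*}
&\mu_1,\dots,\mu_r\le0&&\text{when $r\le n$,}\\
&\mu_1,\dots,\mu_{n-1}\le0\le\mu_n&&\text{when $r=n+1$ in type $D$,}\\
&\mu_1,\dots,\mu_p\le0=\mu_{p+1}=\dots=\mu_n&&\text{otherwise.}
\end{align*}
In each case the condition says that $r$ may follow $\rho(\mu)$. When it holds, each pairing with a simple root that is met in applying $v_r$ to $\tau\mu$ is $K$, $2K$ or $K+|\mu_m|$, hence positive. Thus every simple reflection in $v_r\tau$ increases $L$. Moreover $\sum_{m\le n}|\mu_m|$ increases by one.

By induction on $\sum_{m\le n}|\nu_m|$, the map $\rr\mapsto x_\rr(0)$ is a bijection from admissible sequences onto $\Z^n$, the word for $x_\rr$ is reduced, and $x_\rr$ is minimal in $x_\rr W$. Finally, in types $B,D$ the point $x_\rr(0)$ lies in $Q^\vee$ exactly when $l$ is even.
\end{proof}

\section{Residues and Demazure operators}

\subsection{Iterated residues}
Let $B$ be a commutative $\Q$-algebra and put $u=[z]$, so that $B\langle z\rangle=B[u,(1-\beta u)^{-1}]$. Call $q\in B[u]$ \defn{allowed} if its leading coefficient $q_0$ is a unit and, when $\beta=1$, its value at $u=1$ is also a unit. For example,
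\[
[2z]=u(2-\beta u)\qquad\text{and}\qquad[z+\gamma]=(1-\beta[\gamma])(u-[-\gamma])
\]
are allowed, where $\gamma$ is a linear form in other variables. For $f\in B\langle z\rangle$, reduce $f/(1-\beta u)$ modulo $q$ to a polynomial in $u$ of degree less than $\deg q$. Define $\oint_z f/q$ to be $q_0^{-1}$ times its coefficient of $u^{\deg q-1}$. This is the sum of the residues of $(f/q)\,du/(1-\beta u)$ at the zeros of $q$. It depends only on $f/q$, it is $B$-linear, and it commutes with ring homomorphisms $B\to B'$.

Our integrands will be elements of $\cA\langle z_1,\dots,z_l\rangle$ divided by products of factors $[z_i\pm a_m]$, $[2z_i]$, and $[z_i\pm z_j]$ with $i<j$. Applying $\oint_{z_1}$ to such a function gives one of the same kind in $z_2,\dots,z_l$. So $\oint=\oint_{z_l}\dotsm\oint_{z_1}$ is defined, with values in $\cA$. Compatibility with ring homomorphisms has two consequences, which we use constantly.
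\begin{itemize}
\item $\oint$ commutes with $W'$, and hence with $D_i$ and $T_i$ for $i\ne0$.
\item Let $z$ be a further variable which enters the denominator only through factors $[z_i\pm z]$. Then the integral over $z_1,\dots,z_l$ lies in $\cA\langle z\rangle$. Integration commutes with the substitutions $z=\pm a_m$ and with reduction modulo $[2z]$.
\end{itemize}

\begin{lem}\label{L:res}
Let $\Phi\in\cA\langle z\rangle$, and let $p\ne p'$ be elements of $\{\pm a_1,\dots,\pm a_n\}$.
\begin{enumerate}
\item $\displaystyle\oint_z\frac{\Phi(z)}{[z-p]}=\Phi(p)$ and $\displaystyle\oint_z\frac{\Phi(z)}{[z-p][z-p']}=\frac{\Phi(p)}{[p-p']}+\frac{\Phi(p')}{[p'-p]}$.
\item If $q$ is a product of at least two factors of the form $[z\pm a_m]$ or $[2z]$, then $\oint_z1/q=\beta$.
\item If $\Phi\equiv\Phi_0$ modulo $[2z]$ with $\Phi_0\in\cA$, then $\displaystyle\oint_z\frac{\Phi(z)}{[2z][z-a_1]}=\frac{\Phi(a_1)}{[2a_1]}+\frac{\Phi_0}{[-2a_1]}$.
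\end{enumerate}
\end{lem}
\begin{proof}
Part (1) is the evaluation of simple residues. For $\beta=0$, part (2) holds because $\deg q\ge2$. For $\beta=1$ put $x=e^{-z}$. The form in question is $-dx/(xq)$, and its only pole away from the zeros of $q$ is $x=0$, with residue $-1$. This gives (2). For (3), write $\Phi=\Phi_0+[2z]\Psi$. By (1) and (2) the integral is $\beta\Phi_0+\Psi(a_1)$. Now use $1/[\gamma]+1/[-\gamma]=\beta$.
\end{proof}

\subsection{Moving a position}
For $0\le d\le N$ put
\[
\phi_d(x)=\prod_{m=1}^d\frac1{[x-c_m]},
\]
except that in type $D$ the factor $m=n$ is omitted from $\phi_{n+1}$. We call $d$ the \defn{position} of this factor. Let $1\le m\le n-1$, with $m\le n-2$ in type $D$. Then $\phi_d$ is fixed by $s_m$ unless $d=m$ or $d=2n-m$. In types $B,C$ it is fixed by $s_n$ unless $d=n$. In type $D$ it is fixed by $s_{n-1}$ and $s_n$ when $d\ge n+2$.

\begin{lem}\label{L:moves}
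Let $m$ be as above. Then $D_m\phi_m(z)=\phi_{m+1}(z)$. In types $B,C,D$ we also have $D_m\phi_{2n-m}(z)=\phi_{2n-m+1}(z)$ and
\begin{equation}\label{E:double}
D_m\bigl(\phi_m(z)\,\phi_{2n-m}(x)\bigr)=[x+z]\,\phi_{m+1}(z)\,\phi_{2n-m+1}(x).
\end{equation}
At the end of the Dynkin diagram,
\begin{align*}
&D_n\phi_n(z)=(2-\beta[z])\,\phi_{n+1}(z)&&\text{in type $B$,}\\
&D_n\phi_n(z)=\phi_{n+1}(z)&&\text{in type $C$,}\\
&D_{n-1}\phi_{n-1}=\phi_n,\quad D_n\phi_{n-1}=\phi_{n+1},\quad D_n\phi_n(z)=[2z]\,\phi_{n+2}(z)&&\text{in type $D$.}
\end{align*}
\end{lem}
\begin{proof}
Let $\gamma,\gamma'$ be linear forms with $s_i\gamma=\gamma-\al_i$ and $s_i\gamma'=\gamma'-\al_i$. Then
\begin{equation}\label{E:rankone}
D_i[\gamma]=1,\qquad D_i([\gamma][\gamma'])=[\gamma+\gamma'-\al_i].
\end{equation}
For $\beta=0$ this is immediate. For $\beta=1$ it follows from $D_i1=1$, $D_ie^{-\gamma}=0$ and $D_ie^{-\gamma-\gamma'}=-e^{\al_i-\gamma-\gamma'}$.

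Now $D_i$ commutes with multiplication by $s_i$-invariant elements. We have $\phi_m(z)=[z-a_{m+1}]\phi_{m+1}(z)$ and $\phi_{2n-m}(x)=[x+a_m]\phi_{2n-m+1}(x)$, so \eqref{E:rankone} gives the first three identities. In types $B,C$ we have $\phi_n(z)=[z+a_n]\phi_{n+1}(z)$. Type $C$ follows from \eqref{E:rankone}, and in type $B$ one computes directly that $D_n[z+a_n]=2-\beta[z]$. In type $D$ apply \eqref{E:rankone} to
\[
\phi_{n-1}(z)=[z-a_n]\phi_n(z)=[z+a_n]\phi_{n+1}(z),\qquad\phi_n(z)=[z+a_n][z+a_{n-1}]\phi_{n+2}(z).\qedhere
\]
\end{proof}

\section{The residue formula}

\subsection{Definitions}
Fix a model and an admissible sequence $\rr=(r_1,\dots,r_l)$. For $1\le i\le l$ and $1\le p\le N$, let
\[
E_i^p=\{j\mid i<j\le l,\ p+j-i\le N\},\qquad F_i^p=\{j\mid i<j\le l,\ p+r_j+j-i\le N+1\},
\]
except that $F_i^p=\varnothing$ in type $A$. Note that $F_i^p\subset E_i^p$. Define
\[
\Pi_i^p(x)=\phi_d(x)\,\frac{\prod_{j\in E_i^p}[x-z_j]}{\prod_{j\in F_i^p}[x+z_j]},\qquad d=p+|E_i^p\setminus F_i^p|.
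\]
We will see that $d\le N$ in the cases we use. Define the \defn{row weights}
\[
g_r(z)=\begin{cases}
1/[2z]&\text{in type $C$,}\\
2-\beta[z]&\text{in type $B$, if $r>n$,}\\
[2z]&\text{in type $D$, if $r>n+1$,}\\
1&\text{otherwise.}
\end{cases}
\]
In types $A,B,C$ the integrand is
\begin{equation}\label{E:I}
I_\rr=\prod_{i=1}^l g_{r_i}(z_i)\,H(z_i)\,\Pi_i^{r_i}(z_i).
\end{equation}

In type $D$, the rows with $r_i\in\{n,n+1\}$ need separate treatment. Their indices form an interval $M$, along which $r_i$ alternates between $n$ and $n+1$. Let $M'=\{j\in M\mid j-1\in M\}$. For each $j\in M'$ we introduce a variable $\zeta_j$, which is integrated immediately after $z_j$. Write $\chi(x,z)=[x-z]/[x+z]$. For $i\in M$ put
\[
\Pi_i^\md(x)=\phi_{r_{\max M}}(x)\prod_{j>i}\chi(x,z_j)\prod_{j\in M',\,j>i}\chi(x,\zeta_j)^{-1}.
\]
The integrand in type $D$ is
\begin{equation}\label{E:ID}
I_\rr=\prod_{i\notin M}g_{r_i}(z_i)H(z_i)\Pi_i^{r_i}(z_i)\ \prod_{i\in M}H(z_i)\Pi_i^\md(z_i)\ \prod_{i\in M'}[z_i+\zeta_i]\,\frac{\Pi_i^{n+2}(\zeta_i)}{\Pi_i^\md(\zeta_i)}.
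\end{equation}

We call the factors $\Pi_i^p$ occurring in $I_\rr$ \defn{ordinary}, and the factors $(\Pi_i^\md)^{\pm1}$ \defn{middle}. Each contains one $\phi_d^{\pm1}$, and we refer to $d$ as its position. Apart from these $\phi_d^{\pm1}$, everything in $I_\rr$ is $W'$-invariant.

\begin{lem}\label{L:positions}
In types $B,C,D$, let $\rr'=(r_1,\dots,r_{l-1})$ and $r=r_l$. Let $\Pi_i^p(x)$ be an ordinary factor of $I_{\rr'}$, with position $d$.
\begin{enumerate}
\item We have $d\ge r$, strictly if $r\le n$. In type $D$, $d\notin\{n,n+1\}$.
\item On passing from $\rr'$ to $\rr$, the factor is unchanged if $d=2n$. It is multiplied by $\chi(x,z_l)$ if $d+r\le2n$. If $2n-r<d<2n$, it is multiplied by $[x-z_l]$ and its position becomes $d+1$.
\item Two ordinary factors of $I_\rr$ have different positions, unless both positions are $2n$.
\end{enumerate}
\end{lem}
\begin{proof}
By admissibility, $p\ge r_j$ for all $j>i$, strictly if $r_j\le n$. Since $d\ge p$, this gives the first claim of (1). In type $D$, either $p\ge n+2$ or $p<n$. In the second case $r_j\le p-(j-i)$, so every $j>i$ lies in $F_i^p$, and $d=p$.

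For (2), form $E=E_i^p$ and $F=F_i^p$ for the sequence $\rr$. If $j\in F$, then $p+r_j\le2n$, so $r_j<n$. The later entries of $\rr$ then decrease strictly, so all later indices lie in $F$. If $l\in F$, then $d+r\le p+(l-1-i)+r\le2n$, and the new factor is $\chi(x,z_l)$. If $l\notin F$, then $F=\varnothing$ and $d=\min(p+l-1-i,2n)$. In that case $l\notin E$ exactly when $d=2n$, and $l\in E$ implies $d+r=p+l-1-i+r>2n$. This proves (2), and shows that positions never exceed $2n$.

We prove (3) by induction on $l$. By (2), old positions which stay below $2n$ stay distinct. There is at most one new ordinary factor. Its position $q$ is $r$, or $n+2$ when $l\in M'$. By (1), every old ordinary position $d$ satisfies $d\ge q$, and $d=q$ forces $d+r>2n$. In that case the old factor moves on, unless $d=2n$.
\end{proof}

\subsection{Main theorem}

\begin{thm}\label{T:main}
Let $(\cA,H)$ be any model, and let $\rr$ be admissible, with $l$ even in types $B,D$.
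\begin{enumerate}
\item In types $B,C,D$ we have $\varphi(\Xi_{w_\rr})=\oint I_\rr$. In type $A$ we have $\varphi(\Xi_{w_\rr})=\tau^{-l}\oint I_\rr$.
\item In type $A$ with $\beta=1$,
\[
\varphi(\cI_{w_\rr})=\tau^{-l}\oint I_\rr\prod_{i=1}^le^{\eta_i-z_i},\qquad
\eta_i=\begin{cases}a_{r_i+l-i}&\text{if $r_i+l-i\le n$,}\\ z_{i+n+1-r_i}&\text{otherwise.}\end{cases}
\]
\end{enumerate}
\end{thm}

In type $A$ we have
\begin{equation}\label{E:tauinv}
\tau^{-l}f=\prod_{i=1}^lH(a_{1-i})^{-1}\cdot\omega^{-l}(f).
\end{equation}
So with $H=\Omega$ and $r_i=\la_i+1$, the theorem gives \eqref{E:introA}. In type $C$, with $r_i=\la_i$, it gives \eqref{E:introC}.

\begin{proof}
Let $\rr'=(r_1,\dots,r_{l-1})$, $r=r_l$, $z=z_l$ and $f=\oint I_{\rr'}$. The empty sequence has integrand $1$. By Lemma \ref{L:words}, part (1) follows once we show that
\begin{equation}\label{E:step}
R_rf=\oint I_\rr
\end{equation}
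for every admissible $\rr$, with no condition on the parity of $l$.

\smallskip
\emph{Type $A$.} We have $\omega\phi_d(x)=[x-a_1]\phi_{d+1}(x)$ for $d<n$, and $\omega\phi_n=\phi_n$. The position of $z_i$ in $I_{\rr'}$ is $\min(r_i+l-1-i,n)$. It is less than $n$ exactly when $l\in E_i^{r_i}$. In $\tau f=H(a_1)\oint\omega(I_{\rr'})$, replace $a_1$ by $z$ in $H(a_1)$ and in the new factors $[z_i-a_1]$. Lemma \ref{L:res}(1) then gives
\[
\tau f=\oint J\,\phi_1(z),\qquad\text{where }J=I_\rr/\phi_r(z).
\]
All positions in $J$ are at least $r$, so $J$ is fixed by $s_1,\dots,s_{r-1}$. By Lemma \ref{L:moves}, $D_{r-1}\dotsm D_1\phi_1=\phi_r$. This proves \eqref{E:step}.

For part (2) we run the same induction with $T_{v_r}\tau$ in place of $R_r$. Put
\[
\psi_d(z)=\phi_d(z)-\phi_{d-1}(z)=e^{a_d-z}\phi_d(z).
\]
Then $T_m\phi_m=\psi_{m+1}$ and $T_m\phi_{m-1}=0$, so $T_m\psi_m=\psi_{m+1}$. Also $\oint_z\Phi\psi_1=\Phi(a_1)$, so we may start from $\psi_1(z)$ in place of $\phi_1(z)$. The operator $T_{v_r}$ turns it into $\psi_r(z)=e^{\eta_l-z}\phi_r(z)$, provided that the rest of the integrand is fixed by $s_1,\dots,s_{r-1}$.

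It remains to follow the old $\eta_i$. If $\eta_i=a_d$ with $d<n$, then $\omega$ sends it to $a_{d+1}$, and $d+1>r$. If $\eta_i=a_n$, then $\omega$ sends it to $a_1$, which we replace by $z$; this happens precisely when $l=i+n+1-r_i$. If $\eta_i$ is an integration variable, it does not change. In each case we obtain the $\eta_i$ of $\rr$, and it is fixed by $s_1,\dots,s_{r-1}$. This proves (2).

\smallskip
\emph{Types $B,C,D$.} We apply the letters of $R_r$ in turn, from right to left.

\emph{Step 1: the new variable.} We have $\iota\phi_d(x)=\chi(x,a_1)\phi_d(x)$ for $1\le d<2n$, and $\iota\phi_{2n}=\phi_{2n}$. Let $X(z)$ be the product of $\chi(x,z)^{\pm1}$ over the factors $\phi_d(x)^{\pm1}$ of $I_{\rr'}$ with $d<2n$. Integrating over the old variables, put
\[
\Phi(z)=H(z)\oint I_{\rr'}X(z)\in\cA\langle z\rangle.
\]
Then $\Phi(a_1)=\tau f$. In types $B,D$, Lemma \ref{L:res}(1) gives
\[
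\tau f=\oint I_{\rr'}X(z)H(z)\phi_1(z).
\]
In type $C$ we have $H(z)\equiv1$ and $[x-z]\equiv[x+z]$ modulo $[2z]$, so $\Phi\equiv f$. Since $\al_0=-2a_1$ and $s_0=\tau$, Lemma \ref{L:res}(3) gives
\[
D_0f=\oint I_{\rr'}X(z)H(z)\phi_1(z)/[2z].
\]

\emph{Step 2: the outward moves.} Apply $D_m$ for $m=1,\dots,m_0$. Here $m_0=\min(r-1,n-1)$ in types $B,C$, and $m_0=\min(r-1,n-2)$ in type $D$. When $D_m$ is applied, $z$ has position $m$. By Lemma \ref{L:positions}(1), no old factor has position $m$, and the middle factors are fixed by $s_m$. Factors which have already been moved have position greater than $2n-m$. So by Lemma \ref{L:positions}(3), at most one old factor $\phi_{2n-m}(x)$ is present.

If there is none, $D_m$ advances $z$ to position $m+1$. If there is one, \eqref{E:double} shows that $D_m$ advances both $z$ and $x$, and multiplies the integrand by $[x+z]$. This converts the factor $\chi(x,z)$ of $X(z)$ into $[x-z]$.

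The ordinary factors which move are thus those with $2n-m_0\le d<2n$. By Lemma \ref{L:positions}(1), an ordinary position with $d+r>2n$ satisfies $d>n$, and $d\ge n+2$ in type $D$. So the factors which move are exactly those with $2n-r<d<2n$. By Lemma \ref{L:positions}(2), all old ordinary factors are now as in $I_\rr$. Each old middle factor has acquired its $\chi(x,z)^{\pm1}$. This proves \eqref{E:step} if $r\le n$ in types $B,C$, and if $r\le n-1$ in type $D$.

\emph{Step 3: long rows.} Suppose that $r>n$ in types $B,C$, or that $r\ge n+2$ in type $D$. There are no middle factors, and all old positions are at least $r$. So the remaining letters of $v_r$ fix all the old factors. By Lemma \ref{L:moves}, the operator $D_n$ (in type $D$, the operator $D_nD_{n-1}$) moves $z$ to position $n+1$ (respectively $n+2$). In types $B,D$ it also supplies the weight $g_r(z)$. The remaining operators advance $z$ one step at a time to position $r$. This proves \eqref{E:step}.

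\emph{Step 4: middle rows.} Suppose that $r\in\{n,n+1\}$ in type $D$. Now $z$ has position $n-1$, and one letter $s$ remains. It has root $a_{n-1}-c_r$ and exchanges $a_{n-1}$ with $c_r$. Write $D$ for its Demazure operator. The reflection $s$ fixes $\phi_r$ and all the old ordinary factors. If $l\notin M'$, there are no old middle factors, and $D\phi_{n-1}=\phi_r$ gives \eqref{E:step}.

If $l\in M'$, the old middle factors have position $2n+1-r$. We have
\[
\phi_{2n+1-r}(x)=\chi(x,-c_r)^{-1}\phi_r(x),\qquad\phi_{n-1}(z)=[z-c_r]\phi_r(z).
\]
So the integrand is $J\cdot Y(-c_r)$. Here $J$ is the $s$-invariant function obtained by changing all middle positions, and the position of $z$, to $r$. The function $Y$ is
\[
Y(\zeta)=[z+\zeta]\prod\chi(x,\zeta)^{\mp1},
\]
the product being over the old middle factors $\phi_{2n+1-r}(x)^{\pm1}$. The element $\Psi(\zeta)=\oint J\,Y(\zeta)$ of $\cA\langle\zeta\rangle$ is $s$-invariant. By Lemma \ref{L:res}(1),
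\[
D\bigl(\Psi(-c_r)\bigr)=\frac{\Psi(-c_r)}{[a_{n-1}-c_r]}+\frac{\Psi(-a_{n-1})}{[c_r-a_{n-1}]}
=\oint_\zeta\frac{\Psi(\zeta)}{[\zeta+a_{n-1}][\zeta+c_r]}=\oint_\zeta\Psi(\zeta)\,\frac{\phi_{n+2}(\zeta)}{\phi_r(\zeta)}.
\]
With $\zeta=\zeta_l$, the function $J\,Y(\zeta)\phi_{n+2}(\zeta)/\phi_r(\zeta)$ is exactly \eqref{E:ID}. This proves \eqref{E:step} in the last case.
\end{proof}

\section{Giambelli formulas, branching and the dual basis}

\subsection{A Giambelli formula in type $C$}
For $1\le d\le2n$ let $h_d=\Xi_{v_ds_0}$ be the special Schubert class, and put $h_0=1$.

\begin{cor}\label{C:Giambelli}
In $H_T(\Gr)$ and in $K_T(\Gr)$, the class $\Xi_{w_\la}$ is given by \eqref{E:introC} with $\Omega$ replaced by
\[
H(z)=1+[2z]\sum_{d=1}^{2n}(h_d-\beta h_{d-1})\prod_{m<d}[z-c_m].
\]
This expresses it as a polynomial of degree at most $l$ in $h_1,\dots,h_{2n}$, with coefficients in $S$.
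\end{cor}
\begin{proof}
Use the interpolation model, and write $H=1+[2z]\sum_{e=1}^{2n}p_e\prod_{m<e}[z-c_m]$ with $p_e\in\LL$. Theorem \ref{T:main} with $l=1$, together with Lemma \ref{L:res}, gives
\[
h_d=\oint_z\frac{H(z)\phi_d(z)}{[2z]}=\beta+p_d+\beta\sum_{e<d}p_e.
\]
Since $\beta^2=\beta$, it follows that $p_d=h_d-\beta h_{d-1}$. Now apply Theorem \ref{T:main} to $\la$. The integrand is defined over $S[h_1,\dots,h_{2n}]$, and therefore so is the integral.
\end{proof}

\subsection{Raising operators}
In the symmetric function model the integrands are defined over $S$, so we may set $a=0$ under the integral. In type $A$ put $u_i=[z_i]$. Then $[z_i-z_j]=(u_i-u_j)/(1-\beta u_j)$, and \eqref{E:introA} becomes the coefficient of $u_1^{\la_1}\dotsm u_l^{\la_l}$ in
\[
\prod_{i=1}^l\frac{\sum_{m\ge0}h_m(y)u_i^m}{1-\beta u_i}\ \prod_{\substack{i<j\le l\\ j-i\le k-\la_i}}\frac{1-u_j/u_i}{1-\beta u_j},
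\]
where $h_m(y)$ is the complete symmetric function. Multiplication by $u_j/u_i$ acts as the raising operator $R_{ij}$. For $\beta=0$ this is the formula of \cite{BMPS} at $t=1$, and for $\beta=1$ it is that of \cite{IIN}. Theorem \ref{T:main}(2) gives the formula of \cite{BMS} in the same way.

In type $C$ with $\beta=0$, write $\Omega(z)=\sum_mq_mz^m$ and $q_\la=\prod_iq_{\la_i}$. By \cite[\S1.1]{IIS}, the Schubert representatives specialize at $a=0$ to the functions $P_\la^{(n)}$ of Lam, Schilling and Shimozono \cite{LSSC}.

\begin{cor}\label{C:raisingC}
With $E$ and $F$ as in \eqref{E:introC},
\[
P^{(n)}_\la=2^{-l}\prod_{(i,j)\in E}(1-R_{ij})\prod_{(i,j)\in F}(1+R_{ij})^{-1}\,q_\la.
\]
\end{cor}
\begin{proof}
For $\beta=0$, the operator $\oint$ extracts the coefficient of $(z_1\dotsm z_l)^{-1}$ from the expansion in the region $|z_1|\gg\dots\gg|z_l|$. At $a=0$, the definition of $d_i$ shows that the integrand is
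\[
\prod_E(1-z_j/z_i)\prod_F(1+z_j/z_i)^{-1}\prod_i\frac{\Omega(z_i)}{2z_i^{\la_i+1}}.\qedhere
\]
\end{proof}

\subsection{Branching coefficients}
Let $G=SL_n$ and $\beta=0$. Following \cite[\S7.4]{LS}, let $b_{\la\nu}\in S$ be the coefficient of $\tF_\la(x\|\ta)$ in the image of the double Schur function $s_\nu(x\|\ta)$. These coefficients describe the embedding of $\Gr$ in the infinite Grassmannian. There are similar coefficients for the embedding in $\Gr_{SL_m}$, when $n$ divides $m$. It is conjectured there that, up to sign, all of them are polynomials in the simple roots $\al_1,\dots,\al_{n-1}$ with nonnegative coefficients.

We have $b_{\la\nu}=\langle s_\nu(x\|\ta),s_\la^{(k)}(y\|\ta)\rangle$. Pairing with $\prod_{i\le l}\Omega(z_i)/\Omega(\ta_i)$ sets $x_i=z_i$ for $i\le l$, and $x_i=\ta_i$ for $i>l$. So \eqref{E:introA} gives
\begin{equation}\label{E:branch}
b_{\la\nu}=\oint s_\nu(z_1,\dots,z_l\|\ta)\,\frac{\prod_{i<j\le l,\ j-i\le k-\la_i}(z_i-z_j)}{\prod_{i=1}^l\prod_{m=1}^{d_i}(z_i-a_{m-l})}.
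\end{equation}

\begin{cor}\label{C:counter}
For $n=6$, $\la=(5,5)$ and $\nu=(8,3)$ we have
\[
b_{\la\nu}=-\al_1+\al_3+2\al_4+\al_5.
\]
The same coefficient occurs for the embedding of $\Gr_{SL_6}$ in $\Gr_{SL_m}$, for every multiple $m\ge12$ of $6$. Thus the conjecture fails both for finite $m$ and for $m=\infty$.
\end{cor}
\begin{proof}
The bialternant formula for double Schur polynomials \cite[\S2]{Mol} reads
\[
s_\nu(z_1,z_2\|\ta)=\frac{(z_1\|\ta)^{9}(z_2\|\ta)^{3}-(z_2\|\ta)^{9}(z_1\|\ta)^{3}}{z_1-z_2},\qquad(z\|\ta)^e=(z-\ta_2)(z-\ta_1)\dotsm(z-\ta_{3-e}).
\]
Put $U=(z-a_5)(z-a_6)(z-a_1)$, $V=(z-a_2)(z-a_3)(z-a_4)$ and $P=UV$. By periodicity, $(z\|\ta)^3=U$ and $(z\|\ta)^9=UP$. In \eqref{E:branch} we have $d_1=d_2=6$ and no factor $z_1-z_2$, so
\[
b_{\la\nu}=\oint\frac{P(z_1)-P(z_2)}{(z_1-z_2)V(z_1)V(z_2)}.
\]
Since $P$ vanishes at the roots of $V$, the residues in $z_1$ add up to $P(z_2)/V(z_2)^2=U(z_2)/V(z_2)$. Hence
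\[
b_{\la\nu}=(a_2+a_3+a_4)-(a_1+a_5+a_6)=-\al_1+\al_3+2\al_4+\al_5.
\]
For the second claim, note that $\nu_1+\ell(\nu)=10\le m$. By the corollary in \cite[\S7.2]{LS}, the affine double Schur function for $SL_m$ indexed by $\nu$ is then $s_\nu(x\|\ta)$.
\end{proof}

\subsection{The dual basis in type $A$}
The following formula makes the cohomology half of the theorem of \cite{LS} explicit, and it holds in $K$-theory too. It is an affine version of the pipe dream formula of Fomin and Kirillov \cite{FK}. It is close to the Pieri expansions of \cite{LSP,Br} and to the periodic pipe dreams of \cite{FGSX}, and we claim no priority for it. See also \cite{An} for an integral presentation of the equivariant cohomology ring.

For a proper subset $J\subset\Z/n\Z$, let $s_J$ be the product of the $s_j$ with $j\in J$, with $s_{j+1}$ to the left of $s_j$ whenever both occur. Write $T_J=T_{s_J}$. For $w\in W_\af^0$ define
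\[
G_w(x_1,\dots,x_p)=\sum(-\beta)^{|J_1|+\dots+|J_p|-\ell(w)}\prod_{i=1}^p\prod_{j\in J_i}[x_i-a_{j+1-i}].
\]
The sum is over all $(J_1,\dots,J_p)$ such that $w$ is the Demazure product of $s_{J_1},\dots,s_{J_p}$.

\begin{prop}\label{P:dual}
The $G_w$ are symmetric, and $G_w(x_1,\dots,x_{p-1},a_{1-p})=G_w(x_1,\dots,x_{p-1})$. If $\nu=\sum_{i=1}^p(\eps_{m_i}-\eps_{1-i})$, then $G_w(a_{m_1},\dots,a_{m_p})$ is the restriction to the fixed point $t_\nu$ of the class dual to $T_w(1)$. For $\beta=0$, the $G_w$ represent the affine double Schur functions.
\end{prop}
\begin{proof}
Use the interpolation model. We claim that, as operators on $\LL\langle x\rangle$,
\begin{equation}\label{E:transfer}
H(x)=\sum_J\prod_{j\in J}[x-a_j]\;T_J\,\tau.
\end{equation}
Both sides have degree less than $n$ in $[x]$, so it suffices to compare them at each $x=a_m$. We have $s_j=1+[-\al_j]T_j$, and $s_{m-1}\dotsm s_{j+1}(\al_j)=a_j-a_m$ for $m-n<j<m$. By induction on $q\le n-1$,
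\[
s_{m-1}\dotsm s_{m-q}=\sum_{J\subset\{m-1,\dots,m-q\}}\ \prod_{j\in J}[a_m-a_j]\;T_J.
\]
So the right side of \eqref{E:transfer} at $x=a_m$ is $s_{m-1}\dotsm s_{m-n+1}\tau$. This equals $t_{\eps_m}$: for $m=n$ it follows from $\omega=s_1\dotsm s_{n-1}$, and the other cases follow by conjugating by $\tau$. The claim is proved.

Multiplication by $H(x)$ commutes with scalars. Iterating \eqref{E:transfer} therefore gives
\[
H(x_1)\dotsm H(x_p)=\sum_{J_1,\dots,J_p}\ \prod_i\prod_{j\in J_i}[x_i-a_j]\;T_{J_1}\tau\dotsm T_{J_p}\tau(1).
\]
Apply $\tau^{-p}$, using \eqref{E:tauinv}, and shift $J_i$ by $i-p-1$. Since $T_i^2=-\beta T_i$, and $T_w(1)=0$ for $w\notin W_\af^0$, we obtain
\[
\prod_{i=1}^p\frac{H(x_i)}{H(a_{1-i})}=\sum_{w\in W_\af^0}G_w(x_1,\dots,x_p)\,T_w(1).
\]
The $T_w(1)$ are linearly independent, which gives symmetry and stability. At $x_i=a_{m_i}$ the left side is $t_\nu$, which gives the restrictions. Every $\nu\in Q^\vee$ arises in this way.

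For $\beta=0$, the $G_w$ have bounded degree as $p$ varies, so they define a double symmetric function. It has the same localizations as the affine double Schur function of $w$. By \cite[\S4.5]{LS}, the two agree in the quotient $\Lambda^{(n)}(x\|\ta)$.
\end{proof}

\section{Examples}
Throughout this section $\beta=0$.

\subsection{Type $A$, $n=2$}
Formula \eqref{E:introA} gives
\[
s^{(1)}_{1}=\frac{\Omega(a_1)-\Omega(a_2)}{(a_1-a_2)\,\Omega(a_2)},\qquad
s^{(1)}_{11}=\frac{(\Omega(a_1)-\Omega(a_2))^2}{(a_1-a_2)^2\,\Omega(a_1)\Omega(a_2)}.
\]
Hence $s^{(1)}_{11}=(s^{(1)}_1)^2/(1+\al_1s^{(1)}_1)$. This agrees with the example in \cite[\S7.1]{LS}, where the simple root is $-\al_1$.

\subsection{Type $C$, $n=2$}
For $\la=(3,2)$ we have $E=\{(1,2)\}$, $F=\varnothing$ and $(d_1,d_2)=(4,2)$. Using $z\phi_d=\phi_{d-1}+c_d\phi_d$, Corollary \ref{C:Giambelli} gives
\[
\Xi_{w_{32}}=h_3h_2-h_4h_1-(a_1+a_2)\,h_4h_2.
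\]
In terms of Schur $P$-functions, Corollary \ref{C:raisingC} gives
\[
P^{(2)}_{32}=P_{32}+P_{41},\qquad P^{(2)}_{33}=P_{42},\qquad P^{(2)}_{321}=P_3P_{21}.
\]

\subsection{Type $D$}
The shortest sequences that need an auxiliary variable have $l=2$. For $\rr=(n,n+1)$ and $a=0$,
\[
I_\rr=\frac{\Omega(z_1)\Omega(z_2)}{z_1^nz_2^n}\cdot\frac{z_1-z_2}{z_1+z_2}\cdot\frac{(z_1+\zeta_2)(z_2+\zeta_2)}{(z_1-\zeta_2)\,\zeta_2^2}.
\]
The last factor contributes $1+2z_2/z_1$. In terms of Schur $Q$-functions, the integral is therefore $Q_{n-1,n-1}+2Q_{n,n-2}=2Q_{n,n-2}$.

\begin{thebibliography}{BMPS}

\bibitem[An]{An} D.~Anderson, Integral equivariant cohomology of affine Grassmannians, arXiv:2305.19895.

\bibitem[BM]{BM} S.~Billey and S.~Mitchell, Affine partitions and affine Grassmannians, arXiv:0803.3647.

\bibitem[BMP]{BMP} J.~Blasiak, J.~Morse, and A.~Pun, Demazure crystals and the Schur positivity of Catalan functions, Invent. Math. 236 (2024).

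\bibitem[BMPS]{BMPS} J.~Blasiak, J.~Morse, A.~Pun, and D.~Summers, Catalan functions and $k$-Schur positivity, J. Amer. Math. Soc. 32 (2019); arXiv:1804.03701.

\bibitem[BMS]{BMS} J.~Blasiak, J.~Morse, and G.~Seelinger, $K$-theoretic Catalan functions, Adv. Math. 404 (2022), 108421.

\bibitem[Br]{Br} K.~Brahma, Pieri rules in the torus-equivariant $K$-homology of affine Grassmannians of type $A$, arXiv:2611.40579.

\bibitem[BIS]{BIS} K.~Brahma, T.~Ikeda, and M.~Shimozono, Equivariant $K$-homology of affine Grassmannians of orthogonal groups, arXiv:2611.34174.

\bibitem[BKT]{BKT} A.~Buch, A.~Kresch, and H.~Tamvakis, A Giambelli formula for isotropic Grassmannians, Selecta Math. 23 (2017).

\bibitem[DP]{DP} L.~Darondeau and P.~Pragacz, Universal Gysin formulas for flag bundles, arXiv:1510.07852.

\bibitem[FGSX]{FGSX} N.~Fan, P.~Guo, C.~Su, and R.~Xiong, Chern classes of open projected Richardson varieties and of affine Schubert cells, preprint, 2025.

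\bibitem[FG]{FG} Y.~Fang and X.~Gao, Type C transpositions and strong marked tableaux, arXiv:2609.15178.

\bibitem[FK]{FK} S.~Fomin and A.~N.~Kirillov, The Yang--Baxter equation, symmetric functions, and Schubert polynomials, Discrete Math. 153 (1996).

\bibitem[IIN]{IIN} T.~Ikeda, S.~Iwao, and S.~Naito, Closed $k$-Schur Katalan functions as $K$-homology Schubert representatives of the affine Grassmannian, arXiv:2203.14483.

\bibitem[IIS]{IIS} T.~Ikeda, S.~Iwao, and M.~Shimozono, Equivariant homology of the symplectic affine Grassmannian and dual affine Schur $P$-functions, arXiv:2511.20966.

\bibitem[IM]{IM} T.~Ikeda and T.~Matsumura, Pfaffian sum formula for the symplectic Grassmannians, arXiv:1401.3073.

\bibitem[ISY]{ISY} T.~Ikeda, M.~Shimozono, and K.~Yamaguchi, Equivariant $K$-homology of affine Grassmannian and $K$-theoretic double $k$-Schur functions, arXiv:2408.10956.

\bibitem[KK]{KK} B.~Kostant and S.~Kumar, $T$-equivariant $K$-theory of generalized flag varieties, J. Differential Geom. 32 (1990).

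\bibitem[LSS1]{LSSC} T.~Lam, A.~Schilling, and M.~Shimozono, Schubert polynomials for the affine Grassmannian of the symplectic group, arXiv:0710.2720.

\bibitem[LSS2]{LSSK} T.~Lam, A.~Schilling, and M.~Shimozono, $K$-theory Schubert calculus of the affine Grassmannian, arXiv:0901.1506.

\bibitem[LS1]{LS} T.~Lam and M.~Shimozono, $k$-double Schur functions and equivariant (co)homology of the affine Grassmannian, Math. Ann. 356 (2013), 1379--1404. Section numbers refer to arXiv:1105.2170.

\bibitem[LS2]{LSP} T.~Lam and M.~Shimozono, Equivariant Pieri rule for the homology of the affine Grassmannian, arXiv:1105.5154.

\bibitem[Mol]{Mol} A.~Molev, Comultiplication rules for the double Schur functions and Cauchy identities, Electron. J. Combin. 16 (2009), R13.

\bibitem[P]{P} D.~Peterson, Quantum cohomology of $G/P$, lectures at MIT, 1997.

\bibitem[TW]{TW} H.~Tamvakis and E.~Wilson, Double theta polynomials and equivariant Giambelli formulas, Math. Proc. Cambridge Philos. Soc. 160 (2016).

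\bibitem[Z]{Z} M.~Zielenkiewicz, Integration over homogenous spaces for classical Lie groups using iterated residues at infinity, arXiv:1212.6623.

\end{thebibliography}

\end{document}
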